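# A DIRECT CONSTRUCTION OF THE LINDBLAD GENERATOR FOR BEREZIN'S DEFORMATION MODULO PSL(2,ℤ)

Claude

*Autonomous unpublished manuscript*

*Abstract.* Rădulescu proved that the Hochschild 2-cocycle of Berezin's deformation of the upper half-plane, modulo $\mathrm{PSL}(2,\mathbb Z)$, is the coboundary of an unbounded operator $\mathcal L(k)=\Lambda(k)-\frac12\{T,k\}$, where $\Lambda$ is Schur multiplication by a kernel built from $\log\Delta$. We give a short proof. The $2\times2$ minors of one positive definite kernel control the growth of $\log\Delta$, and the coboundary equation then follows from Fubini's theorem. The argument works for every value $t>2$ of the deformation parameter. It gives the equation on a unital algebra, and it gives $\Lambda(1)=T$ as a special case.

## INTRODUCTION

Berezin's quantization [Be] of the upper half-plane $\mathbb H$, made equivariant under $\Gamma=\mathrm{PSL}(2,\mathbb Z)$, yields a family of $\mathrm{II}_1$ factors $\mathcal A_t$, $t>1$ [Ra2]. Their elements are represented by functions on $\mathbb H\times\mathbb H$, called symbols. Differentiating the product $*_t$ with the symbols held fixed gives a Hochschild 2-cocycle
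$$\mathcal C_t(k,l)=\frac{d}{dp}(k*_pl)\Big|_{p=t}.$$

The main result of [Ra3], Theorem 4.6, states that on a weakly dense subalgebra $\mathcal D_t^0$ one has
$$\mathcal C_t(k,l)=\mathcal L_t(kl)-k\mathcal L_t(l)-\mathcal L_t(k)l,\qquad \mathcal L_t(k)=\Lambda_t(k)-\tfrac12\{T,k\}.$$
Here $\{a,b\}=ab+ba$, and $T$ and $\Lambda_t(k)$ are affiliated with $\mathcal A_t$. The map $\Lambda_t$ sends $\mathcal D_t^0$ into $L^1(\mathcal A_t)$. Up to multiples of the identity map, $-\Lambda_t$ is completely positive on each member of an increasing family of weakly dense unital algebras. Thus $-\mathcal L_t$ has the form found by Lindblad [Li] for generators of quantum dynamical semigroups. Coboundaries of $\mathcal C_t$ are studied further in [Ra4].

The equation is suggested by a four-term identity for the logarithm of the cross ratio, (3.2) below. This identity appears in [Ra3], as a formal computation in §4 and under domain hypotheses in the Appendix. The proof of the theorem there avoids it because of the convergence problems. Instead, it constructs $\Lambda_t$ from monotone limits in $L^1$ and inverses of intertwining operators, and then differentiates a multiplicative relation between the algebras $\mathcal A_t$. A further section, based on the product expansion of $\Delta$, compares $\Lambda_t(1)$ with $T$.

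Our observation is that the positivity needed for $\Lambda_t$ also settles the convergence problems. It supplies a weighted $L^2$ space on which all four terms are absolutely integrable, with a common majorant. None of the constructions just listed is then needed. We use only that $\Delta$ is a cusp form of weight 12 without zeros in $\mathbb H$.

Several ingredients come from earlier work, and we prove them in the form we need.

- Lemma 2.1 is the case $\varepsilon=0$ of [Ra3, Lemma 2.3], with essentially the same proof. It rests on the use of cusp forms as intertwiners [GHJ].
- The damping by small powers of $\Delta$, and the deduction of dissipativity by Lindblad's argument, also follow [Ra3].
- The algebras $\mathcal B_s$ are a variant of the algebras $\widehat{\mathcal A}_s$ of [Ra2], and are related to the weakly localized operators of [IMW].
- The Schur test in Lemma 1.1 is of Forelli–Rudin type [FR]. The density of invariant Toeplitz operators goes back to [Ra1, Ra2].

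Three points in the printed statement of [Ra3, Theorem 4.6] need comment.

1. It is announced for $t>1$, but its filtration is empty unless $t>3$, and the lemmas used to prove it assume $t>3$. It asserts a weakly dense subalgebra of $\widehat{\mathcal A}_t$, which is impossible for $t\le2$ because then $\widehat{\mathcal A}_t=\{0\}$ (Proposition A1). We prove it for all $t>2$.
2. It calls $T$ positive. The operator used in its proof is a Toeplitz operator with negative symbol, and the opening of §4 there says correctly that $-T$ is positive. We follow the proof.
3. Complete positivity on the algebra indexed by $s$ refers to the order of $\mathcal A_s$. This is what is established there (Corollary 3.6), and we use the same meaning. With the order of $\mathcal A_t$ the assertion would be false (Proposition A2).

## DEFINITIONS

Let $d\nu=y^{-2}dx\,dy$ and $L^2=L^2(\mathbb H,\nu)$, and let $F$ be a fundamental domain for $\Gamma$. Put
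$$Q(z,\xi)=\frac{z-\bar\xi}{2\mathrm i},\qquad \delta(z,\xi)=\frac{(\operatorname{Im}z\,\operatorname{Im}\xi)^{1/2}}{Q(z,\xi)},\qquad d=|\delta| .$$
Since $\operatorname{Re}Q>0$, we can use principal logarithms and powers of $Q$ and $\delta$. If $\rho$ is the hyperbolic distance, then $d=1/\cosh(\rho/2)$. Hence
$$d\le1,\qquad d(z,\eta)\,d(\eta,\xi)\le2\,d(z,\xi).\tag{0.1}$$

For $t>1$ we realize the weighted Bergman space $H_t$ as the space of $f\in L^2$ for which $y^{-t/2}f$ is holomorphic. The projection $P_t$ onto $H_t$ has kernel $c_t\delta^t$, where $c_t=(t-1)/4\pi$. The unit vectors $u_\xi=c_t^{1/2}\delta(\cdot,\xi)^t$ span a dense subspace of $H_t$, and $\langle u_\xi,u_z\rangle=\delta(z,\xi)^t$. In particular $\int d^{2t}\,d\nu=c_t^{-1}$.

The projective representation $\pi_t$ of $\Gamma$ on $H_t$ acts by Möbius substitution followed by multiplication by a function of modulus one. It sends $u_\xi$ to a unimodular multiple of $u_{\gamma\xi}$.

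**Definition 0.1.** *A* symbol *is a function $k(z,\xi)$, holomorphic in $(z,\bar\xi)$, with $k(\gamma z,\gamma\xi)=k(z,\xi)$ for all $\gamma\in\Gamma$. An operator $A$ in $\mathcal A_t=\pi_t(\Gamma)'$ is identified with its symbol*
$$k(z,\xi)=\langle Au_\xi,u_z\rangle/\langle u_\xi,u_z\rangle .$$
*We write $\|k\|_t$ for its operator norm.*

We place the holomorphic variable first, whereas [Ra3] places it second. Extended by zero to $L^2$, the operator $k\in\mathcal A_t$ has integral kernel $c_tk\delta^t$, and $k^*(z,\xi)=\overline{k(\xi,z)}$. Applying $k$ to $u_\xi$ gives
$$|k|d^t\le\|k\|_t,\qquad c_t\int|k(z,\xi)|^2d(z,\xi)^{2t}\,d\nu(z)\le\|k\|_t^2,\tag{0.2}$$
and the same bound holds for the integral in $\xi$. Composition of kernels gives
$$(k*_tl)(z,\xi)=c_t\int k(z,\eta)\,l(\eta,\xi)\,X^t\,d\nu(\eta),\tag{0.3}$$
where the cross ratio $X=X(z,\eta,\xi)$ and its powers are defined by
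$$\log X=\log Q(z,\xi)-\log Q(z,\eta)-\log Q(\eta,\xi)+\log Q(\eta,\eta).$$
Thus $X^t=\delta(z,\eta)^t\delta(\eta,\xi)^t/\delta(z,\xi)^t$. The imaginary part of $\log X$ is bounded, and $|X|\le2$ by (0.1). When $t$ is fixed we write $kl$ for $k*_tl$.

The algebra $\mathcal A_t$ is a $\mathrm{II}_1$ factor with trace $\tau(k)=\nu(F)^{-1}\int_Fk(z,z)\,d\nu(z)$ [GHJ, Ra2]. The closed densely defined operators affiliated with it form a $*$-algebra $\mathcal U_t$ under the closed sum and product [MvN].

**Definition 0.2** [Ra2]. *$\widehat{\mathcal A}_t$ consists of the $k\in\mathcal A_t$ for which $\sup_z\int|k|d^t\,d\nu(\xi)$ and $\sup_\xi\int|k|d^t\,d\nu(z)$ are finite.*

We use the following standard facts on positive definite kernels, scalar or matrix valued.

- A continuous kernel is positive definite if and only if its integral form is nonnegative on continuous compactly supported functions.
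- Positive definiteness is preserved by pointwise limits and by pointwise multiplication with a scalar positive definite kernel (Schur's theorem).
- A matrix $[k_{ij}]\in M_n(\mathcal A_t)$ is positive if and only if the kernel $[k_{ij}\delta^t]$ is positive definite.
- The kernel $\delta^\varepsilon$ is positive definite for every $\varepsilon>0$. Indeed, $Q^{-\varepsilon}$ is a positive multiple of $\int_0^\infty x^{\varepsilon-1}e^{\mathrm ixz/2}\,\overline{e^{\mathrm ix\xi/2}}\,dx$.

A nonnegative kernel is called *$L^2$-bounded* if it defines a bounded operator on $L^2$. The letter $C$ denotes constants that do not depend on points of $\mathbb H$ or on vectors.

## §0. Outline of the paper

Section 1 introduces algebras of symbols on which the product can be differentiated. Section 2 proves the positivity lemma and derives two growth estimates from it. Section 3 constructs $\Lambda_t$ and $T$ and proves the theorem. The Appendix, which is not used in the proof, justifies comments 1 and 3 of the Introduction.

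## §1. Algebras of symbols on which the product is differentiable

For $s>1$, let $\mathcal B_s$ be the space of symbols $k$ for which $|k|d^s$ is $L^2$-bounded. These spaces increase with $s$ and are stable under $k\mapsto k^*$.

**Lemma 1.1.** *Let $1<s\le t$.*

1) *$\mathcal B_s$ is a weakly dense unital $*$-subalgebra of $\mathcal A_t$.*

2) *If $1<r<s-1$, then $\mathcal A_r\subset\mathcal B_s$. If $s<t-1$, then $\mathcal B_s\subset\widehat{\mathcal A}_t$.*

*Proof.* For $k\in\mathcal B_s$ the kernel $c_tk\delta^t$ defines a bounded operator on $L^2$. This operator and its adjoint map compactly supported functions, and hence all of $L^2$, into $H_t$. So it is an operator on $H_t$ with invariant symbol $k$, that is, $k\in\mathcal A_t$.

By invariance under the maps $z\mapsto az+b$,
$$\int d(z,\xi)^s(\operatorname{Im}\xi)^{1/2}\,d\nu(\xi)=M_s(\operatorname{Im}z)^{1/2},$$
where $M_s$ is a finite multiple of $\int_0^\infty y^{(s-3)/2}(1+y)^{1-s}dy<\infty$. By the Schur test $d^s$ is $L^2$-bounded, so $1\in\mathcal B_s$.

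Since $|X|^t\le2^{t-s}|X|^s$, formula (0.3) gives
$$|k*_tl|\,d^s\le C\,(|k|d^s)\circ(|l|d^s),\tag{1.1}$$
where $\circ$ denotes composition of kernels. Thus $\mathcal B_s$ is an algebra.

For a bounded measurable $\Gamma$-invariant function $\psi$, the Toeplitz operator $T_\psi=P_t\psi P_t$ has symbol $c_t\int\psi(\eta)X^td\nu(\eta)$. The same estimate shows that $T_\psi\in\mathcal B_s$.

Let $k\in\mathcal A_t$. The function $c_tk(z,\eta)\psi(\eta)d(z,\eta)^{2t}$ is diagonally $\Gamma$-invariant, and it is integrable on $F\times\mathbb H$ by (0.2). Its integrals over $F\times\mathbb H$ and $\mathbb H\times F$ are therefore equal. Its integral in $\eta$ is $\langle kT_\psi u_z,u_z\rangle$, and its integral in $z$ is $\psi(\eta)k(\eta,\eta)$. Hence
$$\tau(kT_\psi)=\nu(F)^{-1}\int_F\psi(\eta)k(\eta,\eta)\,d\nu(\eta).$$
Let $E$ be the trace-preserving conditional expectation onto the weak closure of $\mathcal B_s$. Applied to $k-E(k)$, the last formula shows that this symbol vanishes on the diagonal, and so vanishes identically. This proves 1).

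If $k\in\mathcal A_r$, then $|k|d^s\le\|k\|_rd^{s-r}$, which is $L^2$-bounded when $s-r>1$. If $k\in\mathcal B_s\subset\mathcal A_s$ and $t-s>1$, then (0.2) and the Cauchy–Schwarz inequality bound both integrals in Definition 0.2 by $\|k\|_s(c_sc_{t-s})^{-1/2}$. ∎

**Lemma 1.2.** *Let $1<s<t$. For $k,l\in\mathcal B_s$ the pointwise derivative $\mathcal C_t(k,l)$ exists and belongs to $\mathcal B_s$, and*
$$\mathcal C_t(k,l)(z,\xi)=c_t\int k(z,\eta)\,l(\eta,\xi)\,X^t\Big(\frac1{t-1}+\log X\Big)d\nu(\eta).\tag{1.2}$$
*For $k_1,\dots,k_n\in\mathcal B_s$, the matrix $[-\mathcal C_t(k_i^*,k_j)]$ is positive in $M_n(\mathcal A_t)$.*

*Proof.* For $p$ near $t$ we have $|\partial_p(c_pX^p)|\le C|X|^s$. By (0.2),
$$\int|k(z,\eta)\,l(\eta,\xi)|\,|X|^s\,d\nu(\eta)\le C\,d(z,\xi)^{-s}.$$
So we may differentiate (0.3) under the integral sign. The difference quotients are locally uniformly bounded, so their limit is a symbol. It obeys the bound (1.1), and therefore lies in $\mathcal B_s$.

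Put $k_0=1$ and let $s<p<t$. The matrix $[k_i^**_pk_j]_{i,j=0}^n$ has entries in $\mathcal B_s$ and is positive over $\mathcal A_p$. Multiplying its kernel by $\delta^{t-p}$ shows that it is positive over $\mathcal A_t$. Its Schur complement with respect to the corner entry $1$ is then positive:
$$[\,k_i^**_pk_j-k_i^**_tk_j\,]_{i,j=1}^n\ge0\quad\text{in }M_n(\mathcal A_t).$$
Divide by $t-p$ and let $p\uparrow t$, pointwise on kernels. ∎

## §2. Positivity and growth of the logarithm of Δ

The function $y^{12}|\Delta|^2$ is $\Gamma$-invariant and bounded, has no zeros, and tends to $0$ at the cusp. Rescale $\Delta$ so that this function is at most $e^{-12}$, and choose a holomorphic $g$ with $e^{12g}=\Delta$. Define
$$\theta(z,\xi)=g(z)+\overline{g(\xi)}+\log Q(z,\xi),\qquad v(z)=(-\theta(z,z))^{1/2}.$$
In the notation of [Ra3], $\theta=\frac1{12}\ln\varphi$.

Since $\theta(z,z)=\frac1{12}\log(y^{12}|\Delta(z)|^2)$, the function $v$ is $\Gamma$-invariant and unbounded, and $v\ge1$. The difference $\theta(\gamma z,\gamma\xi)-\theta(z,\xi)$ is holomorphic in $(z,\bar\xi)$ and vanishes on the diagonal, so $\theta$ is a symbol. Directly from the definition,
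$$\operatorname{Re}\theta(z,\xi)=\log\frac1{d(z,\xi)}-\frac{v(z)^2+v(\xi)^2}2.\tag{2.1}$$

**Lemma 2.1.** *For every $r>1$ the kernel $\big(\frac1{r-1}-\theta\big)\delta^r$ is positive definite.*

*Proof.* For $\varepsilon>0$ let $m=y^{\varepsilon/2}e^{\varepsilon g}$. Then $|m|\le1$, and multiplication by $m$ maps $H_r$ into $H_{r+\varepsilon}$. Hence $mP_r\bar m\le P_{r+\varepsilon}$. Since $m(z)\overline{m(\xi)}=e^{\varepsilon\theta}\delta^\varepsilon$, this says that
$$(c_{r+\varepsilon}-c_re^{\varepsilon\theta})\,\delta^{r+\varepsilon}$$
is positive definite. Divide by $\varepsilon c_r$ and let $\varepsilon\downarrow0$. ∎

The next two estimates replace all further analysis of $\Delta$.

**Corollary 2.2.** *For every $r>1$ there is a constant $C$ such that*
$$|\theta(z,\xi)|\le C\,v(z)v(\xi)\,d(z,\xi)^{-r},\qquad v(z)\le C\,v(\xi)\,d(z,\xi)^{-r}.\tag{2.2}$$

*Proof.* The $2\times2$ minors of the kernel in Lemma 2.1 are nonnegative:
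$$\Big|\frac1{r-1}-\theta(z,\xi)\Big|^2d^{2r}\le\Big(\frac1{r-1}+v(z)^2\Big)\Big(\frac1{r-1}+v(\xi)^2\Big).$$
As $v\ge1$ and $d\le1$, the first estimate follows. By (2.1),
$$v(z)^2\le2|\theta(z,\xi)|+2\log(1/d)\le C\,v(z)v(\xi)\,d^{-r},$$
which is the second. ∎

## §3. Construction of the coboundary

Fix $t>2$. Let $\mathcal B_s^0$ be the space of symbols $k$ for which $v(z)\,|k|d^s\,v(\xi)$ is $L^2$-bounded, and put
$$\mathcal D_t=\bigcup_{1<s<t-1}\mathcal B_s,\qquad \mathcal D_t^0=\bigcup_{1<s<t-1}\mathcal B_s^0,\qquad \lambda=\theta-\frac1{t-1}.$$
Let $L^2_v=\{f:vf\in L^2\}$, with norm $\|vf\|$, and let $V=H_t\cap L^2_v$.

The first estimate in (2.2) also holds for $\lambda$. Taking $r=t-s$, we obtain for $k\in\mathcal B_s$, $1<s<t-1$,
$$v(z)\,|k|d^t\le C\,|k|d^s\,v(\xi),\qquad |\lambda k|\,d^t\le C\,v(z)\,|k|d^s\,v(\xi).\tag{3.1}$$
By the first inequality, every element of $\mathcal D_t$ preserves $L^2_v$, and hence $V$. In particular $P_tL^2_v\subset V$, so $V$ is dense in $H_t$ and contains all the $u_\xi$. By the second inequality,
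$$q_k(f_1,f_2)=c_t\iint(\lambda k\delta^t)(z,\xi)\,f_1(\xi)\,\overline{f_2(z)}\,d\nu(\xi)\,d\nu(z)$$
converges absolutely and is a bounded form on $L^2_v$. Its restriction to $V$ is $\pi_t(\Gamma)$-invariant, because $\lambda k$ is a symbol.

The form $\langle vf_1,vf_2\rangle$ on $V$ is closed, densely defined and invariant. Let $-T\ge1$ be the associated selfadjoint operator. Thus $T\in\mathcal U_t$ is the Toeplitz operator with symbol $\theta(z,z)$. By (2.2),
$$\|vu_z\|^2=c_t\int v(\eta)^2d(z,\eta)^{2t}\,d\nu(\eta)\ge C^{-1}v(z)^2,$$
so $T$ is unbounded.

The following general lemma converts forms into affiliated operators.

**Lemma 3.1.** *There is a linear map $q\mapsto\operatorname{Op}(q)\in\mathcal U_t$, defined on the invariant forms on $V$ that are bounded for the norm $\|vf\|$, with these properties.*

1) *$\operatorname{Op}(\langle a\,\cdot,\cdot\rangle)=a$ for $a\in\mathcal A_t$, and $\operatorname{Op}(\langle v\,\cdot,v\,\cdot\rangle)=-T$.*

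2) *A matrix of forms $[q_{ij}]$ is positive if and only if $[\operatorname{Op}(q_{ij})]$ is positive.*

3) *If $a,b\in\mathcal A_t$, and $a$ and $b^*$ preserve $V$, then $\operatorname{Op}(q(a\,\cdot,b^*\cdot))=b\operatorname{Op}(q)\,a$.*

*Proof.* The operator $h=(-T)^{-1/2}\in\mathcal A_t$ is invertible in $\mathcal U_t$. It maps $H_t$ onto $V$, with $\|vhf\|=\|f\|$. So $q(hf_1,hf_2)=\langle Bf_1,f_2\rangle$ for a unique $B\in\mathcal A_t$, and we set $\operatorname{Op}(q)=h^{-1}Bh^{-1}$. Properties 1) and 2) are immediate.

In 3), the operators $a_1=h^{-1}ah$ and $b_1=h^{-1}b^*h$ are bounded, by the closed graph theorem. Passing to the new form replaces $B$ by $b_1^*Ba_1$, and $h^{-1}b_1^*Ba_1h^{-1}=b\,h^{-1}Bh^{-1}a$. ∎

For $k\in\mathcal D_t$ we define
$$\Lambda_t(k)=\operatorname{Op}(q_k),\qquad \mathcal L_t(k)=\Lambda_t(k)-\tfrac12\{T,k\}.$$
Thus $\Lambda_t$ is Schur multiplication by $\frac1{12}\ln\varphi-c_t'/c_t$, as in [Ra3].

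**Theorem 3.2.** *Let $t>2$. Then $\mathcal D_t^0\subset\mathcal D_t\subset\widehat{\mathcal A}_t$ are weakly dense $*$-subalgebras of $\mathcal A_t$, the first non-unital and the second unital. The operator $-T$ is positive, unbounded and affiliated with $\mathcal A_t$. The linear map $\mathcal L_t\colon\mathcal D_t\to\mathcal U_t$ satisfies*
$$\mathcal C_t(k,l)=\mathcal L_t(kl)-k\mathcal L_t(l)-\mathcal L_t(k)l,\qquad k,l\in\mathcal D_t,$$
*and $-\mathcal L_t$ is completely dissipative. Moreover:*

1) *$\Lambda_t$ maps $\mathcal D_t^0$ into $\mathcal A_t$, and so into $L^1(\mathcal A_t)$.*

2) *The algebras $\mathcal B_{s,t}=(\mathcal B_s,*_t)$, $1<s<t-1$, form an increasing filtration of $\mathcal D_t$ by weakly dense unital subalgebras. With*
$$C_{s,t}=\frac1{t-1}-\frac1{t-s-1},$$
*the map $-[\Lambda_t+C_{s,t}\operatorname{Id}]$ is completely positive on $\mathcal B_{s,t}$: it takes every matrix over $\mathcal B_s$ that is positive in $M_n(\mathcal A_s)$ to a positive element of $M_n(\mathcal U_t)$.*

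3) *$\Lambda_t(1)=T$.*

*Proof.* The assertions about $T$ were proved above. Those about the algebras $\mathcal D_t$ and $\mathcal B_{s,t}$ are in Lemma 1.1. In what follows $1<s<t-1$ and $r=t-s$.

*The coboundary equation.* Let $k,l\in\mathcal B_s$. The terms involving $g$ cancel in the alternating sum below, so
$$\frac1{t-1}+\log X=\lambda(z,\xi)-\lambda(z,\eta)-\lambda(\eta,\xi)-v(\eta)^2.\tag{3.2}$$
By (2.2) and (0.1), each of the four terms on the right has modulus at most
$$C\,v(z)v(\xi)\,d(z,\eta)^{-r}d(\eta,\xi)^{-r}.$$
For $f_1,f_2\in V$, multiply (3.2) by
$$c_t^2\;\overline{f_2(z)}\;(k\delta^t)(z,\eta)\;(l\delta^t)(\eta,\xi)\;f_1(\xi).$$
Each of the four resulting terms is dominated by a constant times
$$|vf_2|(z)\;(|k|d^s)(z,\eta)\;(|l|d^s)(\eta,\xi)\;|vf_1|(\xi),$$
which is integrable on $\mathbb H^3$ by the definition of $\mathcal B_s$. Fubini's theorem and (1.2) give
$$\langle\mathcal C_t(k,l)f_1,f_2\rangle=q_{kl}(f_1,f_2)-q_k(lf_1,f_2)-q_l(f_1,k^*f_2)-\langle v\,lf_1,v\,k^*f_2\rangle .$$
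By Lemma 3.1 this means
$$\mathcal C_t(k,l)=\Lambda_t(kl)-\Lambda_t(k)l-k\Lambda_t(l)+kTl .$$
The coboundary of $k\mapsto-\frac12\{T,k\}$ is $kTl$, so this is the required equation.

Complete dissipativity of $-\mathcal L_t$ means that the matrices
$$\big[-\mathcal L_t(k_i^*k_j)+k_i^*\mathcal L_t(k_j)+\mathcal L_t(k_i^*)k_j\big]=[-\mathcal C_t(k_i^*,k_j)]$$
are positive, which holds by Lemma 1.2. Taking $k=l=1$, for which $\mathcal C_t(1,1)=0$, gives 3).

*Proof of 2).* Let $[k_{ij}]$ be a matrix over $\mathcal B_s$ that is positive over $\mathcal A_s$. The matrix of forms defining $-[\Lambda_t+C_{s,t}\operatorname{Id}](k_{ij})$ has kernel
$$c_t\Big(\frac1{r-1}-\theta\Big)\delta^r\cdot[k_{ij}\delta^s].$$
This kernel is positive definite, by Lemma 2.1 and Schur's theorem. The matrix of forms is therefore positive on continuous compactly supported functions, and by continuity on $L^2_v$. Now apply Lemma 3.1.

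*Proof of 1), and properties of $\mathcal D_t^0$.* Since $v\ge1$, we have $\mathcal B_s^0\subset\mathcal B_s$, and (1.1) shows that $\mathcal B_s^0$ is a $*$-subalgebra. If $k\in\mathcal B_s^0$, then (3.1) gives $\lambda k\in\mathcal B_t\subset\mathcal A_t$. So $\Lambda_t(k)$ is the bounded operator with symbol $\lambda k$. As $\Lambda_t(1)=T$ is unbounded, $1\notin\mathcal D_t^0$.

Finally, let $k\in\mathcal B_s$ and $0<\varepsilon<t-1-s$. By (2.1),
$$|e^{\varepsilon\theta}k|\,d^{s+\varepsilon}=e^{-\varepsilon v(z)^2/2}\,|k|d^s\,e^{-\varepsilon v(\xi)^2/2}.$$
The function $ve^{-\varepsilon v^2/2}$ is bounded, so $e^{\varepsilon\theta}k\in\mathcal B^0_{s+\varepsilon}$. Also $|e^{\varepsilon\theta}k|d^t\le|k|d^s$, so by dominated convergence $e^{\varepsilon\theta}k\to k$ weakly as $\varepsilon\downarrow0$. Hence $\mathcal D_t^0$ is weakly dense. ∎

*Remark.* For $t>3$, the index set printed in [Ra3] is obtained by restricting both unions to $1<s<t-2$, and the proof is unchanged.

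The unrestricted algebras also contain the domains used in [Ra3]. These are built from $\mathcal A_p$ or $\widehat{\mathcal A}_p$ with $p<t-2$, and from the symbols $e^{\varepsilon\theta}k$ with $k\in\mathcal A_{p-\varepsilon}$. By Lemma 1.1, $\mathcal A_p\subset\mathcal B_s$ for $p+1<s<t-1$. The last paragraph of the proof then places the symbols $e^{\varepsilon\theta}k$ in $\mathcal D_t^0$. A matrix that is positive over $\mathcal A_p$ is positive over $\mathcal A_s$, so 2) includes the positivity assertion of [Ra3, Corollary 3.6].

## Appendix. On the formulation of the theorem

**Proposition A1.** *If $1<t\le2$, then $\widehat{\mathcal A}_t=\{0\}$.*

*Proof.* The mean of $k(\cdot,\xi)$ over each hyperbolic circle centred at $\xi$ is $k(\xi,\xi)$. Hence
$$\int|k|d^t\,d\nu(z)\ge4\pi\,|k(\xi,\xi)|\int_0^1(1-x)^{t/2-2}dx .$$
The last integral diverges for $t\le2$. So any $k\in\widehat{\mathcal A}_t$ vanishes on the diagonal, and $k=0$. ∎

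**Proposition A2.** *Let $t>2$, and let $\mathcal B\subset\mathcal D_t$ be a weakly dense unital $*$-subalgebra. For no real $\kappa$ is $\kappa\operatorname{Id}-\Lambda_t$ a positive map on $\mathcal B$ for the order of $\mathcal A_t$.*

*Proof.* Suppose it is positive, and let $\omega_k=\kappa\langle k\,\cdot,\cdot\rangle-q_k$. The mean value property in each variable, together with Fubini's theorem, gives
$$\omega_k(u_\xi,u_z)=(\kappa-\lambda(z,\xi))\langle ku_\xi,u_z\rangle .$$
For selfadjoint $k\in\mathcal B$ with $\|k\|_t\le1$ we have $0\le\omega_{1\pm k}\le2\omega_1$. Apply the Cauchy–Schwarz inequality to these forms at the vectors $u_{\mathrm i}$ and $u_{\mathrm i+n}$, $n\in\mathbb N$. Since $\lambda(\mathrm i+n,\mathrm i+n)=\lambda(\mathrm i,\mathrm i)$, we obtain
$$|\kappa-\lambda(\mathrm i+n,\mathrm i)|\;|\langle ku_{\mathrm i},u_{\mathrm i+n}\rangle|\le C\|k\|_t\tag{A.1}$$
for all $k\in\mathcal B$, with $C$ independent of $k$ and $n$. By Kaplansky's density theorem, (A.1) holds for all $k\in\mathcal A_t$. By (2.1), the first factor tends to infinity with $n$.

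Now consider
$$k_nf=\sum_{\gamma\in\Gamma}\langle f,\pi_t(\gamma)u_{\mathrm i}\rangle\,\pi_t(\gamma)u_{\mathrm i+n}.$$
The sum $M=\sum_\gamma d(\mathrm i,\gamma\mathrm i)^t$ is finite, by comparison with $\int d^t\,d\nu$. The Schur test for the Gram matrix of the orbit of $u_{\mathrm i}$ shows that $k_n\in\mathcal A_t$ and $\|k_n\|_t\le M$. We have
$$\langle k_nu_{\mathrm i},u_{\mathrm i+n}\rangle=\sum_\gamma\langle u_{\mathrm i},\pi_t(\gamma)u_{\mathrm i}\rangle\,\langle\pi_t(\gamma)u_{\mathrm i+n},u_{\mathrm i+n}\rangle .$$
A translation $\gamma$ contributes $d(\mathrm i,\gamma\mathrm i)^{2t}$, so the translations together contribute at least $1$. Every other term is bounded by $d(\mathrm i,\gamma\mathrm i)^t$ and tends to $0$, because $\operatorname{Im}\gamma(\mathrm i+n)\to0$. By dominated convergence the sum has a limit at least $1$, contradicting (A.1). ∎
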